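\documentclass{amsart}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\PSub}{\mathrm{PSub}}
\newcommand{\UConf}{\mathrm{UConf}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
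\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ul}{\underline}

\title[Sharp stability and uniform periodicity]{Sharp stability and uniform periodicity for moduli spaces of disconnected submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a closed manifold embedded with codimension at least three in a ball of a manifold $M$. For $M$ open, we prove homological stability for the moduli space of $n$ unlinked copies of $P$ in $M$, and we find the best range that depends only on the two dimensions. For $M$ closed, we prove that the homology over $\F_\ell$ is periodic in the same range. The period does not depend on the homological degree, and it can be taken to be $\ell$ for every prime $\ell\ge\dim P+2$. In codimension two, we show that stability can fail in every ambient dimension at least four.
\end{abstract}

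\maketitle

\section*{Introduction}

Let $M$ be a connected smooth $m$-manifold without boundary, and let $P$ be a nonempty closed $p$-manifold embedded in a ball of $M$. Write
\[
\Sub_n(M)
\]
for the space of submanifolds of $M$ that are isotopic to $n$ copies of $P$ lying in disjoint balls. Guès \cite{Gues} studied the homology of these spaces for $p\le\frac{m-2}{2}$. He obtained stability when $M$ is open. When $M$ is closed he obtained periodicity over $\F_\ell$, with a bound on the period that grows with the homological degree. This paper extends both statements to all $p\le m-3$, makes the period independent of the degree, and shows that the codimension hypothesis and the stable range cannot be improved for open manifolds.

\subsection*{Stability and periodicity}
When $P$ is a point, $\Sub_n(M)$ is an unordered configuration space. Its homology is stable for open $M$, by McDuff and Segal. For closed $M$ it is rationally stable, by Church, and periodic over $\F_\ell$, by Nagpal \cite{Nagpal}; the period can be taken to be $\ell$ \cite{CP,KM16}. For open $M$, Palmer \cite{Palmer} extended stability to $p\le\frac{m-3}{2}$.

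Fix an embedding $e$ of $P$ in the interior of $D^m$. Following Palmer, we let the copies of $P$ be parametrized up to a subgroup $G\le\Diff(P)$, which we take to be open or trivial. Thus $\Sub_n(M)$ is a path component of $\Emb(P\times\ul n,M)/(G\wr\Sigma_n)$. The case treated in \cite{Gues} is $G=\Diff(P)$. For $p\le m-3$ and a commutative ring $\Bbbk$, put
\[
R=\left\lfloor\frac{m-2}{m-p-2}\right\rfloor,\qquad
\rho(\Bbbk)=\begin{cases}R&\text{if $2$ is invertible in $\Bbbk$,}\\ \max(2,R)&\text{otherwise.}\end{cases}
\]

\begin{thmalpha}\label{A}
Suppose $p\le m-3$.
\begin{enumerate}
\item For $M$ open, stabilization $H_d(\Sub_n(M);\Bbbk)\to H_d(\Sub_{n+1}(M);\Bbbk)$ is an isomorphism for $n\ge\rho(\Bbbk)\,d$.
\item Let $M$ be closed and $\ell$ a prime. Put
\[
T=\begin{cases}\ell&\text{if $\ell$ is odd and $m-p$ is even,}\\
\text{the least power of $\ell$ that is $\ge p+2$}&\text{otherwise.}\end{cases}
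\]
There are maps $\sigma\colon H_d(\Sub_n(M);\F_\ell)\to H_d(\Sub_{n+T}(M);\F_\ell)$ which are isomorphisms for $n\ge\rho(\F_\ell)\,d$.
\item For $M$ closed, the transfer $H_d(\Sub_{n+1}(M);\Q)\to H_d(\Sub_n(M);\Q)$ is an isomorphism for $n\ge Rd$.
\end{enumerate}
\end{thmalpha}

We have $R=1$ exactly when $2p\le m-3$, and $R\le2$ exactly when $3p\le 2m-5$. The table compares the lower bounds on $n$ in the dimensions covered by \cite{Gues}, for $m\ge3$. The integral bound $2d$ for $2p\le m-3$ is Palmer's.
\[
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{2p\le m-3}&\multicolumn{2}{c}{2p=m-2}\\
&\text{\cite{Gues}}&\text{Theorem \ref{A}}&\text{\cite{Gues}}&\text{Theorem \ref{A}}\\ \hline
M\text{ open, }\Z&2d+1&2d&2d+3&2d\\
M\text{ open, }\Z[1/2]&d+1&d&2d+3&2d\\
M\text{ closed, }\F_2&4d+3&2d&8d+11&2d\\
M\text{ closed, }\F_\ell,\ \ell\text{ odd}&4d+3&d&8d+11&2d\\
M\text{ closed, }\Q&2d+2&d&4d+6&2d
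\end{array}
\]

Guès asks whether the period can be taken to be $\ell$. Part (2) answers yes for all $\ell\ge p+2$, and for all odd $\ell$ in even codimension. For the finitely many remaining primes it gives a period independent of $d$, but we do not settle the question. The maps $\sigma$ add copies of $P$. They replace the transfer maps named in \cite{Gues}, which act on $H^0$ by $\binom{n+T}{T}$ and so cannot be isomorphisms mod $\ell$ for all large $n$.

\begin{thmalpha}\label{B}
Let $d\ge1$.
\begin{enumerate}
\item For all $1\le p\le m-3$, the ranges of Theorem \ref{A}(1) over $\Z$ and $\Z[\frac12]$ are optimal. Namely, the map $H_d(\Sub_{2d-1}(M);\Z)\to H_d(\Sub_{2d}(M);\Z)$ is never onto. Moreover there are an open $m$-manifold $M$, an unlink $P$ of $p$-spheres and an open subgroup $G$ for which $H_d(\Sub_{Rd-1}(M))\to H_d(\Sub_{Rd}(M))$ is not onto over $\Z$ or over any field.
\item Let $P=S^p$ be a round sphere with $1\le p\le m-3$, and let $G=\Diff(P)$. If $1\le r\le\frac{m-4}{m-p-2}$, there is an open $m$-manifold $M$ for which the map $H_d(\Sub_{rd-1}(M);\Z)\to H_d(\Sub_{rd}(M);\Z)$ is not onto.
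\item Let $m\ge4$, let $P=S^{m-2}$ be a round sphere, and let $G=\Diff(P)$. There is an open $m$-manifold $M$ such that, for every $n\ge1$, the cokernel of $H_1(\Sub_{n-1}(M);\Z)\to H_1(\Sub_n(M);\Z)$ surjects onto $\Z$.
\end{enumerate}
\end{thmalpha}

\subsection*{Outline and strategy}
\begin{enumerate}
\item For open $M$ we follow the route of \cite{Gues}, through multiple disjunction, the Blakers--Massey theorem and $\FI\sharp$-modules. For $2p>m-2$, multiple disjunction says nothing useful about small cubes. We get around this by showing that, on the unlinked components, every cube is at least $1$-cartesian (Sections \ref{sec:cubes}, \ref{sec:FI} and \ref{sec:open}).
\item At most one copy of $P$ passes through a given point $x$ of a closed manifold $M$. This lets us test isomorphisms on the open manifolds $M\setminus x$ and $M\setminus P$ (Section \ref{sec:puncture}).
\item We construct $\sigma$ by inserting $T$ copies of $P$ near $x$. There is in general no continuous choice of $T$ free places. A Borsuk--Ulam type argument provides such a choice in mod $\ell$ homology (Section \ref{sec:period}).
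\end{enumerate}
Section \ref{sec:sharp} proves Theorem \ref{B} using Milnor invariants of loops of links.

\subsection*{Related works}
Buryak \cite{Buryak} treats parametrized links of codimension at least three in $M=\R^m$, with $P$ lying in $\R^{m-2}$. Using graph complexes, he shows that their rational cohomology in degree $d$ is an $\FI\sharp$-module generated in degree at most $d\,\frac{m-2}{m-p-2}$. Proposition \ref{prop:cross} gives an integral bound of this kind for every open $M$. For configurations of points, the puncturing argument of step (2) is due to Randal-Williams \cite{RW}, and maps adding points to a closed manifold were built by other methods by Kupers--Miller \cite{KM16} and Himes \cite{Himes}. Theorem \ref{B}(3) contrasts with Kupers' stability theorem for unlinked circles in $3$-manifolds \cite{Kupers}. The invariants of Section \ref{sec:sharp} are one-parameter versions of those of Milnor and Haefliger \cite{Haefliger}, and the loops used in codimension two are close to the barbell construction of Budney and Gabai \cite{BG}.

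\subsection*{Notations}
We put $\ul n=\{1,\dots,n\}$ and $a=m-p-2$. Open means noncompact. We assume $a\ge1$ everywhere except in Section \ref{sec:codim2}. Spaces of (co)homology have coefficients in $\Z$ unless another ring is specified.

\section{Connectivity of cubes of unlinked submanifolds}\label{sec:cubes}

Orient $M$ if it is orientable. For a finite set $S$, call a point of $\Emb(P\times S,M)/G^S$ \emph{standard} if it is represented by $(\phi_i\circ e)_{i\in S}$ for disjoint embeddings $\phi_i\colon D^m\to M$, which preserve orientation when $M$ is oriented. By the disc theorem and isotopy extension, the standard points form one path component $\PSub_S(M)$. Then $\Sub_n(M)=\PSub_n(M)/\Sigma_n$.

We use two results on cubes. A cube is \emph{$k$-cartesian} if the map from its initial vertex to the homotopy limit of the other vertices is $k$-connected, and \emph{$k$-cocartesian} in the dual situation.

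\begin{thm}[{\cite[Theorems B and E]{GK}}]\label{thm:GK}\leavevmode
\begin{enumerate}
\item For $r\ge2$, the cube $\ul r\supseteq S\mapsto\Emb(P\times S,M)$ is $(3-m+ra)$-cartesian.
\item Let $Q_1,\dots,Q_r\subset M$ be disjoint closed submanifolds of dimensions $q_i$, with $r\ge1$. Put $Q_I=\bigcup_{i\in I}Q_i$ and let $k\le m-3$. The map of $r$-cubes
\[
\Emb(S^k,M\setminus Q_I)\to\Map(S^k,M\setminus Q_I)
\]
is an $\bigl(m-2k-1+\sum_i(m-q_i-2)\bigr)$-cartesian $(r+1)$-cube.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 2.6]{Goodwillie}}]\label{thm:BM}
Let $k_1\le\dots\le k_n$. Suppose that, for each $r\ge1$, every $r$-dimensional face containing the terminal vertex of an $n$-cube of spaces is $k_r$-cartesian. Then the cube is $(n-1+\min\sum_i k_{r_i})$-cocartesian, where the minimum is over all partitions $n=\sum_i r_i$.
\end{thm}

A \emph{half-space} in an open manifold $M$ is a closed tubular neighbourhood $\cH$ of a properly embedded ray. The inclusion $M\setminus\cH\to M$ is an isotopy equivalence, and $M$ contains arbitrarily many disjoint half-spaces.

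\begin{lem}\label{lem:cart}
Let $M$ be open and $r\ge1$. The cube $\ul r\supseteq S\mapsto\PSub_S(M)$ is $k_r$-cartesian, where $k_r=\max(1,\,3-m+ra)$.
\end{lem}

\begin{proof}
Choose disjoint half-spaces $\cH_1,\dots,\cH_r$, and base the cube at a configuration whose $i$-th copy lies inside $\cH_i$.

We first show, by induction on the dimension, that every face has connected total fiber. The vertices are connected. A face of positive dimension is a map of smaller faces $\PSub_{S\cup i}(M)\to\PSub_S(M)$, where $S$ runs over certain sets not containing $i$. Precompose it with the map of pointed cubes $\PSub_S(M\setminus\cH_i)\to\PSub_{S\cup i}(M)$ that adds the $i$-th copy. The composite is an equivalence at each vertex. So the map between the total fibers of the two smaller faces is onto on $\pi_1$. These total fibers are connected, hence so is the homotopy fiber of this map.

Next, let $\mathcal X$ be any pointed cube all of whose faces have connected total fiber. We claim that the homotopy limit $L(\mathcal X)$ of its non-initial vertices is connected. For a $0$-cube it is a point. Otherwise write $\mathcal X$ as a map of cubes $\mathcal Y\to\mathcal Z$, with cube of homotopy fibers $\mathcal F$. Then $L(\mathcal X)$ maps to the initial vertex of $\mathcal Z$, which is connected, with homotopy fiber $L(\mathcal F)$. The cube $\mathcal F$ satisfies the same hypothesis, so the claim follows by induction.

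It remains to show that $\pi_j$ of the total fiber at the base point vanishes for $1\le j<k_r$. There is nothing to prove for $r=1$, since $k_1=1$. For $r\ge2$, these groups do not change when we pass to base point components. Nor do they change when we divide by $G^S$, because the cube $S\mapsto G^S$ is cartesian. So they vanish by Theorem \ref{thm:GK}(1).
\end{proof}

\begin{prop}\label{prop:cocart}
For $M$ open and $n\ge1$, the cube $\ul n\supseteq S\mapsto\PSub_S(M)$ is $(n-1+\lceil n/R\rceil)$-cocartesian.
\end{prop}

\begin{proof}
The numbers $k_r$ are nondecreasing, so by Theorem \ref{thm:BM} it suffices to check that $k_r\ge r/R$. This is clear for $r\le R$. The definition of $R$ gives $(R+1)a\ge m-1$, so $k_{R+1}\ge2$. Hence $k_r\ge r-R+1\ge r/R$ for $r>R$.
\end{proof}

\section{Representation stability in codimension at least three}\label{sec:FI}

Let $M$ be open. Fix a half-space $\cH$ and a diffeomorphism $f\colon M\to M\setminus\cH$ obtained by compressing a slightly larger half-space. Applying $f$ and adding a standard copy of $P$ inside $\cH$ defines the \emph{stabilization map}
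\[
s\colon\Sub_n(M)\to\Sub_{n+1}(M).
\]
On a compact family of configurations, $s$ is homotopic to the map that adds a fixed small copy of $P$ far along the ray.

Let $\FI\sharp$ be the category of finite sets and partial injections. A partial injection from $S$ to $S'$ gives a map $\PSub_S(M)\to\PSub_{S'}(M)$: forget the copies outside its domain, apply $f$, relabel, and put standard copies with the missing labels in $\cH$. This is functorial up to homotopy, because $M\setminus f^2(M)$ is again a half-space and the standard configurations in a half-space form a connected space. This is the argument given for points in \cite[Proposition 6.4.2]{CEF}. So $H_d(\PSub_\bullet(M))$ is an $\FI\sharp$-module.

Put
\[
\crs_d(S)=\bigcap_{i\in S}\ker\bigl(H_d(\PSub_S(M))\to H_d(\PSub_{S\setminus i}(M))\bigr).
\]
The structure theorem for $\FI\sharp$-modules \cite[Theorem 4.1.5]{CEF} gives an equivariant decomposition
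\begin{equation}\label{eq:split}
H_d(\PSub_S(M))\cong\bigoplus_{I\subseteq S}\crs_d(I).
\end{equation}
Adding copies is the inclusion of summands, and forgetting copies is the projection.

\begin{prop}\label{prop:cross}
We have $\crs_d(\ul n)=0$ for $n>Rd$. That is, the $\FI\sharp$-module $H_d(\PSub_\bullet(M))$ is generated in degree at most $Rd$.
\end{prop}

\begin{proof}
Consider the spectral sequence for the homology of the total cofiber of the cube $\ul n\supseteq S\mapsto\PSub_S(M)$. The $d$-th row of its first page is the total complex of the cube \eqref{eq:split}. The part indexed by $I$ is acyclic unless $I=\ul n$. Hence the reduced homology of the total cofiber in degree $d+n$ is $\crs_d(\ul n)$. By Proposition \ref{prop:cocart} this vanishes for $d\le\lceil n/R\rceil-1$, that is, for $n>Rd$.
\end{proof}

\section{From representation stability to stability and periodicity}

\subsection{Stability for an open ambient manifold}\label{sec:open}
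Let
\[
\tau_k\colon H_*(\Sub_n(M))\to H_*(\Sub_{n-k}(M))
\]
be the transfer, which sums over all ways of forgetting $k$ copies. Thus $\tau_0$ is the identity, and $\tau_k=0$ for $k>n$. The following argument is Dold's \cite{Dold}.

\begin{lem}\label{lem:Dold}
Let $M$ be open.
\begin{enumerate}
\item With any coefficients, $s$ is split injective on homology. A nonzero class killed by all $\tau_k$ with $k\ge1$ is not in the image of $s$.
\item With rational coefficients, $\tau_1s$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
The new copy is either kept or forgotten, so $\tau_ks=s\tau_k+\tau_{k-1}$. It follows that $\sum_{k\ge1}(-s)^{k-1}\tau_k$ is a left inverse of $s$, which gives (1). For (2), suppose that a polynomial $g(X)$ annihilates $\tau_1s$ on $H_*(\Sub_{n-1}(M))$. Then $Xg(X)$ annihilates $s\tau_1=\tau_1s-1$ on $H_*(\Sub_n(M))$. By induction, $\tau_1s$ is annihilated there by $(X-1)\cdots(X-n-1)$.
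\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
By Lemma \ref{lem:Dold} and the universal coefficient theorem, it suffices to take $\Bbbk=\Z$ or $\Z[\frac12]$ and show that $H_d(\Sub_{n+1}(M),\Sub_n(M);\Bbbk)=0$ for $n\ge\rho(\Bbbk)d$.

We use stability for symmetric groups. The group $H_u(\Sigma_b,\Sigma_{b-1};\Z)$ vanishes for $2u<b$ \cite{Nakaoka}. The group $H_u(\Sigma_b,\Sigma_{b-1};\Z[\frac12])$ vanishes for $u<b$, by \cite{KM15} applied to Euclidean spaces of large dimension.

The map $s$ is obtained by taking homotopy orbits of a $\Sigma_n$-equivariant map $\PSub_n(M)\to\PSub_{n+1}(M)$. By \eqref{eq:split} and Shapiro's lemma, the relative homotopy orbit spectral sequence has
\[
E^2_{u,v}=\bigoplus_{k=0}^{n+1}H_u\Bigl(C_*(\Sigma_k;\crs_v(\ul k))\otimes C_*(\Sigma_{n+1-k},\Sigma_{n-k};\Bbbk)\Bigr),
\]
where the last factor is $\Bbbk$ for $k=n+1$. Suppose that the $k$-th summand is nonzero. Then $k\le Rv$ by Proposition \ref{prop:cross}. Also $n+1-k\le2u$, and $n+1-k\le u$ if $\Bbbk=\Z[\frac12]$. In both cases $n+1\le\rho(\Bbbk)(u+v)$.
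\end{proof}

\subsection{Puncturing a closed ambient manifold}\label{sec:puncture}
For the rest of this section $M$ is closed, and we write $\Sub_n$ for $\Sub_n(M)$. Fix $x\in M$, and let $\Sub_n^\circ\subset\Sub_n$ be the open set of configurations that miss $x$. By general position, a family with at most two parameters can be moved off $x$. Hence $\Sub_n^\circ=\Sub_n(M\setminus x)$, and the pair $(\Sub_1,\Sub_1^\circ)$ is $2$-connected.

For $n\ge1$, let $\Sub_n'=\PSub_n(M)/\Sigma_{n-1}$ be the space of configurations with one marked copy. Remembering only that copy defines $\pi\colon\Sub_n'\to\Sub_1$, which is a fiber bundle by isotopy extension. Its fiber over $W_0$ is a nonempty union of components of the space of $n-1$ copies of $P$ in $M\setminus W_0$. The manifold $M\setminus W_0$ is connected and open, and it is orientable only if $M$ is. So every point of the fiber is standard in $M\setminus W_0$, and
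\[
\pi^{-1}(W_0)=\Sub_{n-1}(M\setminus W_0).
\]

Fix a field of coefficients. For a pair $(A,A')$ of spaces over $\Sub_1$, let $h^n_*(A,A')$ be the homology of its pullback along $\pi$. This is a homology theory on CW pairs over $\Sub_1$.

Choose a metric on $M$. The configurations in which one copy is strictly closer to $x$ than all the others form an open neighbourhood $\mathcal U_n$ of $\Sub_n\setminus\Sub_n^\circ$. Marking that copy embeds $\mathcal U_n$ in $\Sub_n'$ as an open neighbourhood of the complement of $\pi^{-1}(\Sub_1^\circ)$. Excision gives
\begin{equation}\label{eq:exc}
H_*(\Sub_n,\Sub_n^\circ)\cong h^n_*(\Sub_1,\Sub_1^\circ).
\end{equation}

\begin{prop}\label{prop:compare}
Let $n,n'\ge1$. Let $\varphi$ be a map from the long exact homology sequence of $(\Sub_n,\Sub_n^\circ)$ to that of $(\Sub_{n'},\Sub_{n'}^\circ)$. Suppose that, under \eqref{eq:exc}, it agrees on relative groups with a map of homology theories $h^n\to h^{n'}$. Both maps need only commute with boundary maps up to sign. Suppose also that
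\begin{enumerate}
\item $\varphi$ is an isomorphism on $H_i(\Sub_n^\circ)$ for $i\le d$;
\item for some $W_0\in\Sub_1$, the map $h^n_i(\{W_0\})\to h^{n'}_i(\{W_0\})$ is an isomorphism for $i\le d-1$.
\end{enumerate}
Then $\varphi\colon H_d(\Sub_n)\to H_d(\Sub_{n'})$ is an isomorphism.
\end{prop}

\begin{proof}
Taking $A$ to be a path shows that (2) holds at every point of $\Sub_1$. Replace $(\Sub_1,\Sub_1^\circ)$ by a CW pair whose relative cells have dimension at least $3$, and filter it by skeleta. In the resulting spectral sequence, $E^1_{u,v}$ is a sum of groups $h^n_v(\mathrm{point})$, one for each relative $u$-cell. So the map of spectral sequences is an isomorphism on $E^1$ in total degrees $\le d+2$. Hence $\varphi$ is an isomorphism on the relative groups in degrees $\le d+1$. Now apply the five lemma.
\end{proof}

\subsection{Periodicity for a closed ambient manifold}\label{sec:period}
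In this subsection the coefficients are $\F_\ell$, possibly twisted by a power of the sign character $\sgn$ of $\Sigma_T$. The integer $T$ is that of Theorem \ref{A}(2), and $c=m-p$.

Let $\Lambda$ be the vector bundle on $B\Sigma_T$ with fiber $\R^T/\R(1,\dots,1)$, and let $\omega\in H^{T-1}(B\Sigma_T;\sgn)$ be its Euler class. We use the same letters for their pullbacks, for instance to the unordered configuration space $\UConf_T(\R^k)$. We need the following facts.

\begin{thm}\label{thm:conf}
Let $k\ge1$.
\begin{enumerate}
\item The space $\UConf_T(\R^k)$ is homotopy equivalent to a finite complex of dimension $(k-1)(T-1)$ \cite[Section 3]{BZ}.
\item Since $T$ is a power of $\ell$, the class $\omega^{k-1}$ is nonzero in $H^*(\UConf_T(\R^k);\sgn^{k-1})$ \cite[Theorem 1.2 and its proof]{BZ}.
\item The map $H^*(B\Sigma_T;\sgn^{k+1})\to H^*(\UConf_T(\R^k);\sgn^{k+1})$ is onto \cite[Section 3]{Cohen}.
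\end{enumerate}
\end{thm}

In (2), the cited proof shows that the integral class generates the top cohomology group, which has order $\gcd_{0<i<T}\binom Ti=\ell$. Statement (3) is dual to the weight $T$ part of the following consequence of Cohen's computation: for $j>0$ and $k+j$ odd, the map $H_*(\Omega^kS^{k+j})\to H_*(\Omega^\infty\Sigma^\infty S^j)$ is injective.

Let $\Gr$ be the Grassmannian of $p$-planes in $\R^m$. Let $U$ be its tautological bundle and $V=U^\perp$, which has rank $c$. The total space of $V$ is the space of affine $p$-planes in $\R^m$. Let $\Psi$ be its one-point compactification. We regard the point at infinity as the empty plane $\varnothing$. Consider the ideal
\[
J=\mathrm{im}\bigl(H^*(\Psi,\{\varnothing\})\to H^*(\Gr)\bigr)=\ker\bigl(H^*(\Gr)\to H^*(S(V))\bigr).
\]
Write $\UConf_T(U)$ for the bundle over $\Gr$ of configurations in the fibers of $U$. It maps to $\Gr\times B\Sigma_T$.

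\begin{lem}\label{lem:eta}
There is a class $\eta\in H^{(m-2)(T-1)}(\Gr\times B\Sigma_T;\sgn^m)$ that vanishes on $\UConf_T(U)$ and is congruent to $\omega^{m-2}$ modulo $J\otimes H^*(B\Sigma_T;\sgn^m)$.
\end{lem}

\begin{proof}
If $p=0$ then $\UConf_T(U)$ is empty, so assume $p\ge1$.

\emph{Suppose that $\ell=2$ or that $c$ is odd.} Then $\sgn^m=\sgn^{p+1}$ and $T\ge p+2$. By parts (1) and (3) of Theorem \ref{thm:conf}, there are classes $h_i\in H^*(B\Sigma_T;\sgn^m)$ of degree at most $(p-1)(T-1)$ that restrict to a basis of $H^*(\UConf_T(\R^p);\sgn^m)$. Apply the Leray--Hirsch theorem to the bundle of configurations in the universal $p$-plane bundle. On its total space we get a relation
\[
\omega^{m-2}=\sum_i b_ih_i,\qquad b_i\in H^*(BO(p)),
\]
in which $\deg b_i\ge(c-1)(T-1)>p(c-1)$. Put $\eta=\omega^{m-2}-\sum_ib_i(U)h_i$. It remains to see that $b_i(U)\in J$.

If $\ell=2$, then $w_c(V)\in J$. The relation $w(U)w(V)=1$ therefore makes $H^*(\Gr)/J$ a quotient of the cohomology ring of the Grassmannian of $p$-planes in $\R^{m-1}$. That ring vanishes above degree $p(c-1)$.

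If $\ell$ and $c$ are odd, then $b_i$ is a polynomial in Pontryagin classes. The total Pontryagin classes of $U$ and $V$ are mutually inverse. So their components generate a quotient of the cohomology ring, with doubled degrees, of the complex Grassmannian of $\lfloor p/2\rfloor$-planes of codimension $(c-1)/2$. That ring vanishes above degree $2\lfloor p/2\rfloor(c-1)\le p(c-1)$. Hence $b_i(U)=0$.

\emph{Suppose that $\ell$ is odd and $c$ is even.} Then $T=\ell$. The even-degree part of $H^*(B\Sigma_\ell;\F_\ell\oplus\sgn)$ is the polynomial ring $\F_\ell[\omega]$, and $H^*(BO(k))$ is concentrated in even degrees. So for a bundle $E$ of rank $k$ on $\Gr$, the Euler class $\eu(\Lambda\otimes E)$, which is twisted by $\sgn^k$, lies in $H^*(\Gr)[\omega]$. It involves only the powers $\omega^i$ with $i\equiv k\pmod 2$.

The constant term of $\eu(\Lambda\otimes V)$ is $\eu(V^{\oplus(\ell-1)})$, which vanishes on $S(V)$. As $c$ is even, we get $\eu(\Lambda\otimes V)\equiv\omega^2g$ modulo $J$, for some $g\in H^*(\Gr)[\omega^2]$. Now $\eu(\Lambda\otimes U)\,\eu(\Lambda\otimes V)=\pm\omega^m$, and $\omega$ is not a zero divisor in $(H^*(\Gr)/J)[\omega]$. Therefore $\eta=\pm\eu(\Lambda\otimes U)\,g$ is congruent to $\omega^{m-2}$. It vanishes on $\UConf_T(U)$, because the configuration itself defines a nowhere zero section of $\Lambda\otimes U$.
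\end{proof}

Put $b=(m-1)(T-1)$. By Theorem \ref{thm:conf}(2), there are a compact semialgebraic set $K\subset\UConf_T(\R^m)$ and a class $\kappa\in H_b(K;\sgn^{m-1})$ with $\langle\omega^{m-1},\kappa\rangle=1$. After scaling and translating, all configurations in $K$ lie in the open unit ball and miss the origin. Let
\[
Z=\{(\Pi,\xi)\in\Psi\times K:\ \Pi\text{ contains a point of }\xi\}.
\]

\begin{prop}\label{prop:theta}
There is a class $\theta\in H^b(\Psi\times K;\sgn^{m-1})$ that vanishes on a neighbourhood of $Z$ and satisfies $\langle\theta|_{\{\Pi\}\times K},\kappa\rangle=1$ for every $\Pi\in\Psi$.
\end{prop}

\begin{proof}
By the definition of $J$ and the Künneth theorem, $\eta$ extends to a class $\bar\eta$ on $\Psi\times B\Sigma_T$ whose restriction to $\{\varnothing\}\times B\Sigma_T$ is $\omega^{m-2}$. Put $\theta=\omega\bar\eta$. The pairing with $\kappa$ equals $1$ at $\varnothing$. It therefore equals $1$ everywhere, since $\Psi$ is path connected.

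Let $Z_0\subset Z$ be the closed set where $\xi\subset\Pi$. The map $Z_0\to\Gr\times B\Sigma_T$ factors through $\UConf_T(U)$, so $\bar\eta$ vanishes on $Z_0$. All these sets are semialgebraic, so $\bar\eta$ vanishes on a neighbourhood of $Z_0$. On $Z\setminus Z_0$, the distances from $\Pi$ to the points of $\xi$ are not all equal, as one is zero and another is positive. They define a nowhere zero section of $\Lambda$, so $\omega$ vanishes on $Z\setminus Z_0$. The product $\theta$ therefore vanishes on $Z$, and hence on a neighbourhood of $Z$.
\end{proof}

We now construct $\sigma$. Choose $\delta>0$ so small that $\theta$ vanishes on the open set $Z'=\{\dist(\Pi,\xi)<3\delta\}$. We also require the points of each $\xi\in K$ to be more than $2\delta$ away from each other, from the origin and from the unit sphere. Fix a lift of $\theta$ to $H^b(\Psi\times K,Z';\sgn^{m-1})$, and put $O=\{\dist(\Pi,\xi)>2\delta\}$. Here the distance to $\varnothing$ is infinite. The open sets $Z'$ and $O$ cover $\Psi\times K$.

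Choose a chart $\R^m\subset M$ centred at $x$, oriented if $M$ is. Choose a radial homeomorphism $\psi$ from the open ball of radius $2$ onto $\R^m$ that is the identity on the unit ball. Let $y\mapsto W_y$ be a map from a finite complex $Y$ to $\Sub_n$. By compactness, the following holds for all small $\varepsilon>0$ and all $y\in Y$. If $\varepsilon^{-1}W_y$ meets the open ball of radius $2$, it has a unique point $v$ closest to the origin. This point depends continuously on $y$, and the part of $\varepsilon^{-1}W_y$ in the unit ball lies within $\delta$ of the affine tangent plane at $v$. In this case put
\[
\Pi(y)=\psi(v)+T_v(\varepsilon^{-1}W_y),
\]
and otherwise put $\Pi(y)=\varnothing$. Since $v$ is orthogonal to the tangent plane, $\Pi\colon Y\to\Psi$ is continuous.

Let $Z'_Y,O_Y\subset Y\times K$ be the preimages of $Z'$ and $O$. For $(y,\xi)\in O_Y$, the $T$ copies
\[
\varepsilon\,(z+\delta e(P)),\qquad z\in\xi,
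\]
are disjoint from each other, from $W_y$ and from $x$. Adding them to $W_y$ defines a map $\iota\colon O_Y\to\Sub_{n+T}$. Consider the composite
\begin{align*}
H_d(Y)\xrightarrow{\times\kappa}H_{d+b}(Y\times K,Z'_Y;\sgn^{m-1})&\cong H_{d+b}(O_Y,O_Y\cap Z'_Y;\sgn^{m-1})\\
&\xrightarrow{\cap\,\theta}H_d(O_Y)\xrightarrow{\iota_*}H_d(\Sub_{n+T}).
\end{align*}
It is natural in $Y$. It does not depend on the small number $\varepsilon$, as one sees by letting $\varepsilon$ vary over $Y\times[0,1]$. Singular homology is the colimit of the homology of finite complexes mapping to a space, so we obtain
\[
\sigma\colon H_d(\Sub_n)\to H_d(\Sub_{n+T}).
\]

\begin{proof}[Proof of Theorem \ref{A}(2)]
The same formula applies to finite CW pairs $(Y,Y')$, and it commutes with boundary maps up to sign. The new copies miss $x$, so $\sigma$ extends to the long exact sequences of the pairs $(\Sub_n,\Sub_n^\circ)$. The map $\iota$ does not move the old copies. So the formula also defines a map of homology theories $h^n\to h^{n+T}$, which agrees with $\sigma$ under \eqref{eq:exc}.

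Suppose that $\Pi\colon Y\to\Psi$ is constant, with value $\Pi_0$. Then the composite above sends $\zeta$ to $\pm\iota_*(\zeta\times\nu)$, where $\nu=\kappa\cap\theta|_{\{\Pi_0\}\times K}$. The class $\nu$ is represented by a $0$-cycle $\sum_in_i\xi_i$ of configurations in $\R^m\setminus\Pi_0$, and $\sum_in_i=1$ by Proposition \ref{prop:theta}. We apply this twice.

First, a compact family in $\Sub_n^\circ$ misses a ball $D$ around $x$, so $\Pi\equiv\varnothing$ for small $\varepsilon$. Each map $\iota(-,\xi_i)$ adds $T$ fixed standard copies in the connected manifold $D\setminus x$. Hence $\sigma=\pm s^T$ on $H_*(\Sub_n(M\setminus x))$, where $s$ is stabilization along a ray converging to $x$.

Second, choose $W_0\in\Sub_1$ passing through $x$. In a compact family in $\pi^{-1}(W_0)$, the unmarked copies miss a ball $D$ around $x$, and $\Pi\equiv T_xW_0$. Each map $\iota(-,\xi_i)$ adds $T$ fixed standard copies in the connected manifold $D\setminus W_0$. Hence the map $h^n_*(\{W_0\})\to h^{n+T}_*(\{W_0\})$ is $\pm s^T$ on $H_*(\Sub_{n-1}(M\setminus W_0))$, for a ray converging to $x$ normally to $W_0$.

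Write $\rho=\rho(\F_\ell)$. The case $d=0$ follows from the first computation. If $d\ge1$ and $n\ge\rho d$, then $n\ge1$ and $n-1\ge\rho(d-1)$. Theorem \ref{A}(1), applied to $M\setminus x$ and to $M\setminus W_0$, verifies the two hypotheses of Proposition \ref{prop:compare}.
\end{proof}

\subsection{Rational stability}

\begin{proof}[Proof of Theorem \ref{A}(3)]
The case $d=0$ is clear, so let $d\ge1$ and $n\ge Rd$. The transfer $\tau_1$ maps the long exact sequence of $(\Sub_{n+1},\Sub_{n+1}^\circ)$ to that of $(\Sub_n,\Sub_n^\circ)$. Summing over the ways of forgetting an unmarked copy gives a map of homology theories $h^{n+1}\to h^n$.

Over $\mathcal U_{n+1}$, these two operations differ by the term that forgets the copy closest to $x$. That term lands in $\Sub_n^\circ$, so the two operations agree under \eqref{eq:exc}. On $\Sub_{n+1}^\circ$ and on the fibers of $\pi$, they are the transfers for the open manifolds $M\setminus x$ and $M\setminus W_0$. By Lemma \ref{lem:Dold}(2), these are rational isomorphisms whenever $s$ is. Theorem \ref{A}(1) and Proposition \ref{prop:compare} finish the proof.
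\end{proof}

\subsection*{Open questions}
\begin{enumerate}
\item Suppose that $\ell\le p+1$, and that $\ell=2$ or $m-p$ is odd. Is $\ell$ still a period? The first case is that of circles at the prime $2$, where Theorem \ref{A} gives period $4$.
\item What is the best range for connected $P$ and $G=\Diff(P)$? By Theorem \ref{B}, the integral range of Theorem \ref{A}(1) is optimal in this class if $R\le2$, or if $p\not\equiv0,1\pmod a$. In the remaining cases the best constant lies between $\lfloor (m-4)/a\rfloor$ and $R$.
\end{enumerate}

\section{Optimality of the range and of the codimension}\label{sec:sharp}

\subsection{Milnor invariants of loops of links}
Fix integers $t\ge0$ and $j\ge1$ such that $k=ta+j$ is at most $m-3$. Let $L\subset\R^m$ be a union of oriented round spheres lying in disjoint balls. Suppose that each sphere is assigned one of the following kinds:
\begin{itemize}
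\item a \emph{leg}, of dimension $p$;
\item an \emph{anchor}, of dimension $m-j-2$;
\item a \emph{root of colour $u$}, of dimension $k$, where $1\le u\le d$.
\end{itemize}
A \emph{motion} is a loop of submanifolds based at $L$ that preserves kinds and orientations. It may permute spheres of the same kind. By isotopy extension, a motion determines a compactly supported diffeomorphism $\phi$ of $(\R^m,L)$, up to isotopy.

Let $N$ be the complement of the legs and anchors. It is simply connected, and it is equivalent to the wedge of their meridians and of some $(m-1)$-spheres. By the Bott--Samelson theorem, in degrees $\le m-3$ the ring $H_*(\Omega N)$ is the tensor algebra on the meridian classes. These are a class $\mu$ of degree $a$ for each leg and a class $z$ of degree $j$ for each anchor. Define
\[
\chi\colon\pi_{k+1}(N)=\pi_k(\Omega N)\to H_k(\Omega N)\to\Z
\]
by summing the coefficients of all words made of one letter $z$ followed by $t$ letters $\mu$. The map $\phi_*$ permutes the meridians within each kind, so $\chi\phi_*=\chi$.

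Each root $Q$ bounds a flat disc $\Delta_Q\subset N$. The discs $\phi(\Delta_Q)$ and $\Delta_{\phi(Q)}$ have the same oriented boundary, so their difference is an element of $\pi_{k+1}(N)$. Let $\lambda_u(\phi)$ be the sum of these differences over the roots of colour $u$. Then $\lambda_u(\phi\phi')=\lambda_u(\phi)+\phi_*\lambda_u(\phi')$. Hence
\[
\alpha_u=\chi\circ\lambda_u
\]
is a homomorphism from the group of motions to $\Z$. If motions may reverse the orientations of legs, $\alpha_u$ is still a homomorphism modulo $2$.

\begin{lem}\label{lem:brunnian}
Let $L$ consist of one root of colour $u$, one anchor and $t$ legs, and let $F$ be a proper sublink. There is a loop of embeddings of $L\setminus F$ in $\R^m\setminus F$ with $\alpha_u=\pm1$ that becomes nullhomotopic when any sphere of $L\setminus F$ is forgotten.
\end{lem}

\begin{proof}
Consider the Whitehead product $\beta=[\cdots[[z,\mu_1],\mu_2],\dots,\mu_t]\in\pi_{k+1}(N)$. Up to sign, its image in $H_k(\Omega N)$ is the corresponding iterated commutator. Exactly one word in this commutator begins with $z$, so $\chi(\beta)=\pm1$.

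The complements of the sublinks formed from the anchor and the legs make a $(t+1)$-cube with initial vertex $N$. It is equivalent to a cube of wedges and collapse maps, which is split by the inclusions of summands. The class $\beta$ dies under each map out of $N$, so it lifts to $\pi_{k+1}$ of the total fiber. The root is nullhomotopic in $N$ through its disc $\Delta$. Thus $\beta$ gives an element of $\pi_1$ of the total fiber of the cube of spaces of maps from the root to these complements.

Apply Theorem \ref{thm:GK}(2). Here $\sum_i(m-q_i-2)=j+ta=k$. So the map from the total fiber for embeddings to the total fiber for maps is $(m-k-1)$-connected, and in particular it is onto on $\pi_1$. We obtain a loop of embeddings of the root in $N$ that sweeps out $\beta$, and that becomes nullhomotopic when any sphere of $L$ is forgotten. Extend it to an isotopy $\phi_s$ with compact support in $N$. The discs $\phi_s(\Delta)$ show that $\phi_1(\Delta)$ is homotopic, relative to its boundary, to the union of $\Delta$ and the track of the root. So $\lambda_u=\pm\beta$ and $\alpha_u=\pm1$.

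For any sublink $L'\supseteq F$, the fibration $\Emb(L',\R^m)\to\Emb(F,\R^m)$ has a section, which puts the other spheres far away. Hence $\pi_1\Emb(L'\setminus F,\R^m\setminus F)$ is the kernel of the induced map on $\pi_1$. Our loop lies in this kernel for $L'=L$, and it is trivial for every smaller $L'$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1) and (2)]
Take $d$ loops in disjoint balls, each exchanging two copies of $P$. They define a $d$-torus in $\Sub_{2d}(M)$. Its class maps to the $d$-th power of the generator of $H_1(\Sigma_2;\F_2)$ in the ring $\bigoplus_nH_*(\Sigma_n;\F_2)$. This is a polynomial ring, and the generators of $H_1(\Sigma_2;\F_2)$ and $H_0(\Sigma_1;\F_2)$ are two of its variables \cite{Nakaoka61}. So the class of the torus does not come from $\Sub_{2d-1}(M)$.

For the other statements, let $L_1,\dots,L_d$ be links as in Lemma \ref{lem:brunnian}, lying in disjoint balls, where the root of $L_u$ has colour $u$. We will choose sublinks $F_u\subset L_u$ and put $M=\R^m\setminus\bigcup_uF_u$.

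For (1), write $p=ta+j$ with $1\le j\le a$, so that $k=p$.
\begin{itemize}
\item If $j<a$, let $F_u$ be the anchor. Let $P$ be an unlink with one root of each colour and one leg.
\item If $j=a$, anchors also have dimension $p$. Let $F_u$ be empty, and let $P$ have one root of each colour, one leg and one anchor.
\end{itemize}
Let $G$ consist of the diffeomorphisms that preserve each component of $P$ and its orientation. Since $R=1+\lfloor p/a\rfloor$, in both cases $L_u\setminus F_u$ consists of $r=R$ spheres.

For (2), take $j=1$ and $t=r$, so that $k=ra+1\le m-3$. Let $F_u$ consist of the root and the anchor. Then $L_u\setminus F_u$ consists of $r$ legs.

In each case, complete every sphere of $L_u\setminus F_u$ to its own copy of $P$, by adding stationary spheres outside the $d$ balls. This gives a point of $\PSub_{rd}(M)$. Loops in $\Sub_{rd}(M)$ are motions, so we have classes $\alpha_1,\dots,\alpha_d\in H^1(\Sub_{rd}(M))$. They are integral in case (1) and defined mod $2$ in case (2).

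Perform the loop $\gamma_u$ of Lemma \ref{lem:brunnian} inside the $u$-th ball. Together these loops define a $d$-torus in $\PSub_{rd}(M)$. Let $\zeta$ be its class in $H_d(\Sub_{rd}(M))$. We have $\alpha_u(\gamma_u)=\pm1$ and $\alpha_u(\gamma_v)=0$ for $u\ne v$, so $\langle\alpha_1\cdots\alpha_d,\zeta\rangle=\pm1$. Thus $\zeta$ is nonzero, and in case (1) it is nonzero over every field. Forgetting any copy of $P$ makes one of the $\gamma_u$ nullhomotopic within its ball. Hence $\tau_i\zeta=0$ for all $i\ge1$. By Lemma \ref{lem:Dold}(1), $\zeta$ is not in the image of $s$.
\end{proof}

\subsection{Failure of stability in codimension two}\label{sec:codim2}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Let $M_0=S^2\times D^{m-2}$. Let $A\subset M_0$ be a neatly embedded arc which, together with an arc in $\partial M_0$, bounds an embedded disc $\Delta$. Put $M=\mathrm{int}(M_0)\setminus A$. We stabilize along a ray running to a point of $\partial M_0$ away from $\Delta$.

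Let $W\in\Sub_n(M)$ lie in a half-ball $\cH$ that is attached to $\partial M_0$ and disjoint from $\Delta$. The complement $N=M_0\setminus W$ is equivalent to $S^2\vee\bigvee_n(S^1\vee S^{m-1})$. Base it at a point of $\Delta\cap\partial M_0$. Then $\pi_1(N)$ is the free group $F_n$ on meridians $\mu_1,\dots,\mu_n$. As $m\ge4$, the group $\pi_2(N)$ is the free $\Z[F_n]$-module on the class $z$ of a sphere $S^2\times\{\mathrm{point}\}\subset\partial M_0$. Define $\chi\colon\pi_2(N)\to\Z$ by setting $\chi(wz)=1$ if every $\mu_i$ has odd exponent sum in $w\in F_n$, and $\chi(wz)=0$ otherwise.

Let $\phi$ be a diffeomorphism of $M_0$ that fixes $\partial M_0\cup A$ pointwise and preserves $W$. It fixes $z$, and it permutes the $\mu_i$ up to conjugation and inversion. So $\chi\phi_*=\chi$. The difference $\lambda(\phi)\in\pi_2(N)$ of the discs $\phi(\Delta)$ and $\Delta$ is a crossed homomorphism, as before. Hence $\alpha=\chi\circ\lambda$ is a homomorphism. By isotopy extension, it is defined on $\pi_1(\Sub_n(M))$, and also on loops of embeddings of $A\sqcup W$ in $M_0$ fixing $\partial A$.

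A loop in the image of stabilization gives a diffeomorphism $\phi$ that is the identity on a half-ball containing the last sphere. Then $\phi(\Delta)$ misses this half-ball, so $\lambda(\phi)\in\Z[F_{n-1}]z$ and $\alpha=0$. It remains to find a loop in $\Sub_n(M)$ with $\alpha=\pm1$.

Since $m\ge4$, general position shows that every loop of maps of the arc into $N$, relative to its endpoints, is homotopic to a loop of embeddings. So there is a loop $\gamma$ of embeddings of $A$ in $N$ that sweeps out $\mu_1\cdots\mu_nz$. As in Lemma \ref{lem:brunnian}, $\alpha(\gamma)=\pm1$.

Now forget $W$, and push $\gamma$ off $\cH$ by an isotopy of embeddings of $M_0$ supported near $\cH$. The resulting loop $\gamma'$ also misses $W$. It sweeps out an element of $\pi_2(M_0\setminus\cH)=\Z z$, so $\alpha(\gamma')=0$. The loop $\gamma\gamma'^{-1}$ is nullhomotopic among embeddings of $A$ in $M_0$. Regard it as a loop of embeddings of $A\sqcup W$. Restriction to $A$ is a fibration, so it is homotopic to a loop in which $A$ is fixed and only $W$ moves. This is a loop in $\Sub_n(M)$ with $\alpha=\pm1$.
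\end{proof}

\end{document}
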